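\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Ga}{\Gamma}

\begin{document}
\title[Congruence patterns of virtually free groups]{Congruence patterns
associated with virtually free groups and lifts of Hecke groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finitely generated group $\Ga$ and a finite group $H$, let
$s_\Ga^H(n)$ count the homomorphisms to $H$ from all subgroups of index
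$n$ in $\Ga$. Krattenthaler and M\"uller [{\it Abh.\ Math.\ Sem.\ Univ.\
Hamburg} {\bf 78} (2008), 99--147] found the parity of these numbers for
the lifts $\Ga_m(q)=C_{2m}*_{C_m}C_{qm}$ of Hecke groups, assuming that
$\gcd(m,|H|)=1$. We treat every finitely generated virtually free group,
every $H$, and every modulus: the generating function of the $s_\Ga^H(n)$
is congruent modulo any given integer to an algebraic power series, which
can be chosen in a function field independent of the modulus. In
particular, the sequence $s_\Ga^H(n)$ is $p$-automatic modulo every prime
power $p^k$. For $\Ga_m(q)$, with no restriction on $m$ or $H$, we
(i)~determine the parity of $s_{\Ga_m(q)}^H(n)$, and (ii)~show that, modulo
any power of $2$, the generating function is a polynomial in explicit
Fu\ss--Catalan series. A special case of (ii) is the representation which
Kauers, Krattenthaler and M\"uller [{\it Electron.\ J.\ Combin.}\
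{\bf 18}(2) (2012), P37] conjectured for Hecke groups attached to Fermat
primes.
\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:Intro}

\subsection{}
The number of subgroups of index $n$ in the modular group grows faster
than exponentially, and yet its residues follow remarkably rigid rules.
The first such rule was discovered by Stothers \cite{St77}:

\smallskip
{\leftskip1cm\rightskip1cm\noindent
(I) \textit{the indices at which $\mathrm{PSL}_2(\Z)$ has an odd number of
subgroups are the integers $2^\sigma-3$ with $\sigma\ge2$, and their
doubles.}\par}
\smallskip

M\"uller \cite{Mu04} found the parity patterns of the Hecke groups
$C_2*C_q$. Results modulo other primes followed for certain free products
and for fundamental groups of finite graphs of finite $p$-groups; see
\cite{Mu03,CM}, and see \cite{GN,KMDwork} for periodicity criteria. Higher
prime powers have proved harder. M\"uller and Schlage-Puchta \cite{MS}
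refined (I) to the modulus $8$, and Kauers, Krattenthaler and M\"uller
\cite{KKM} then showed that

\smallskip
{\leftskip1cm\rightskip1cm\noindent
(II) \textit{modulo any power of $2$, the generating function of the
subgroup numbers of $\mathrm{PSL}_2(\Z)$ is a polynomial in
$\Phi(z)=\sum_{n\ge0}z^{2^n}$ over $\Z[z,z^{-1}]$.}\par}
\smallskip

A theory covering all virtually free groups exists if one counts only the
\textit{free} subgroups, since the underlying series is then
hypergeometric. Krattenthaler and M\"uller \cite{KMPer,KMNonper} proved that

\smallskip
{\leftskip1cm\rightskip1cm\noindent
(III) \textit{modulo a prime power, the generating function of the free
subgroup numbers of a finitely generated virtually free group is either
rational, or a polynomial with rational function coefficients in an
explicit algebraic series.}\par}
\smallskip

In this paper we prove a result of the generality of (III) for the
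enumeration of \textit{all} subgroups of finite index, and results of the
precision of (I) and (II) for all lifts of Hecke groups attached to odd
primes.

\subsection{}
Let $\Ga$ be a finitely generated group and $H$ a finite group. The
\textit{generalized subgroup numbers} of \cite{Mu00} and their generating
function are
\[
s_\Ga^H(n):=\sum_{(\Ga:\Delta)=n}|\Hom(\Delta,H)|,\qquad
S_\Ga^H(z):=\sum_{n\ge1}s_\Ga^H(n)z^n.
\]
We drop $H$ from the notation when it is trivial. Throughout, $q$ is an odd
prime, $\fH(q)=C_2*C_q$, and, for $m\ge1$,
\[
\Ga_m(q)=\big\langle x,y\,\big|\,x^{2m}=y^{qm}=1,\ x^2=y^q\big\rangle .
\]
Thus $\Ga_1(q)=\fH(q)$ and $\Ga_2(3)\cong\mathrm{SL}_2(\Z)$. Congruences
between series are meant coefficientwise, and a series is called
\textit{algebraic} if it is algebraic over $\Q(z)$.

Our point of departure is the main theorem of Krattenthaler and M\"uller in
\cite[Sec.~6]{KM}, which gives $s_{\Ga_m(q)}^H(n)$ modulo $2$ if
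$\gcd(m,|H|)=1$. The closest later work known to us is \cite{KKM}, where
$H$ is trivial. Besides (II), that paper contains the analogue of (II) for
$\fH(5)$, and formulae for $\mathrm{SL}_2(\Z)$ modulo $16$ and for
$\Ga_3(3)$ modulo $8$. The analogue of (II) for $\fH(q)$ with $q$ any Fermat
prime is left there as Conjecture~38.

Our main results are collected in Section~\ref{Sec:Main}.
Theorem~\ref{Thm:General} applies to every finitely generated virtually
free group $\Ga$ and every $H$. It provides one finite extension of $\Q(z)$
which contains, for each $N\ge1$, an integral power series congruent to
$S_\Ga^H(z)$ modulo $N$. Consequently, $s_\Ga^H(n)$ modulo $p^k$ can be
read off from the base $p$ digits of $n$ by a finite automaton; see
Corollary~\ref{Cor:Auto}. Theorem~\ref{Thm:Lifts} is much more explicit,
and concerns the groups $\Ga_m(q)$. Its first part removes the coprimality
hypothesis from the theorem of \cite{KM}. Its second part expresses
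$S_{\Ga_m(q)}^H(z)$ modulo an arbitrary power of $2$ polynomially in terms
of $z$ and the series $w(z^d)$ with $d\mid m$, where $w=w(z)$ is the power
series defined by
\begin{equation}
\label{Eq:w}
w=z+z^qw^{q-1}.
\end{equation}
For Fermat primes this yields the analogue of (II) for all $m$ and $H$; see
Corollary~\ref{Cor:Fermat}. The case $m=|H|=1$ is the representation
conjectured in \cite{KKM}. The corollary also corrects an assertion made in
\cite{KKM} about $\Ga_3(3)$ modulo $16$; see \eqref{Eq:Ga3}.

The arguments in \cite{KM} and \cite{KKM} rest on Riccati-type differential
equations, whose complexity grows quickly with the group. We work instead
with an infinite family of series satisfying \textit{linear} relations.
Section~\ref{Sec:Red} identifies $S_\Ga^H$ with a moment of a formal
Gaussian integral, and shows that the integration by parts relations
between the moments have integer coefficients. In Section~\ref{Sec:Mom} we
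prove that, modulo $N$, finitely many of these relations suffice to
determine all moments in terms of certain algebraic series. For Hecke
groups a single integration variable is enough, and in
Section~\ref{Sec:Hecke} the relations are solved modulo $2^k$ without
introducing denominators. A standard argument and a numerical calculation
are deferred to an appendix.

Several of our tools are borrowed. Formal Gaussian integrals and their
integration by parts (Schwinger--Dyson) relations are a familiar device in
graph enumeration; see \cite{BIZ} and, for a recent example, \cite{Ev}.
Taking $p$-th powers of first order operators in characteristic $p$ is the
idea behind $p$-curvature \cite{Ja,Ka}. That an infinite linear recursion
may collapse to a finite one modulo $N$ was exploited by Flajolet \cite{Fl}
for continued fractions. Exact recurrences for the subgroup numbers of
amalgams go back to Stothers \cite{St81}.

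\section{Two reduction results}
\label{Sec:Red}

In this section the counting problems are translated into problems about
moments. Proposition~\ref{Prop:VF} does this for all finitely generated
virtually free groups, and Propositions~\ref{Prop:Lift} and
\ref{Prop:OneVar} together give a more economical translation for
$\Ga_m(q)$.

\subsection{Gaussian systems}
Let $I$ be a finite set with an involution $i\mapsto\bar\imath$, which may
have fixed points. Let $X=(X_i)_{i\in I}$ be indeterminates, and write
$\partial_i=\partial/\partial X_i$. A \textit{Gaussian system} consists of
positive integers $c_i=c_{\bar\imath}$ and a polynomial $V\in z\Q[z,X]$ such
that
\begin{equation}
\label{Eq:Integral}
V_i:=c_i\,\partial_{\bar\imath}V\in z\Z[z,X],\quad i\in I.
\end{equation}
Define a linear map $\E:\Q[X]\to\Q$ by letting
$\E\big(\prod_iX_i^{\alpha_i}\big)$ be a product over the orbits of the
involution, as follows. An orbit $\{i,\bar\imath\}$ of length two contributes
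$c_i^{\alpha_i}\alpha_i!$ if $\alpha_i=\alpha_{\bar\imath}$, and $0$ otherwise.
A fixed point $i$ contributes $c_i^{\alpha_i/2}$ times the number of perfect
matchings of a set of size $\alpha_i$. One checks on monomials that
\begin{equation}
\label{Eq:Parts}
\E(X_if)=c_i\,\E(\partial_{\bar\imath}f).
\end{equation}
Extend $\E$ coefficientwise to $\Q[X][[z]]$. For $f$ in the ring
$\cA:=\Z[X][[z]]$, put
\[
L(f):=\frac{\E(fe^V)}{\E(e^V)}\in\Q[[z]],\qquad
D_if:=(X_i-V_i)f-c_i\,\partial_{\bar\imath}f\in\cA .
\]
We call the series $L(f)$ the \textit{moments} of the system. The maps $L$
and $D_i$ are $\Z[[z]]$-linear. Applying \eqref{Eq:Parts} to $fe^V$, we
obtain the second of the relations
\begin{equation}
\label{Eq:SD}
L(1)=1,\qquad L(D_if)=0\quad(i\in I,\ f\in\cA).
\end{equation}

\subsection{Virtually free groups}

\begin{proposition}
\label{Prop:VF}
Let $\Ga$ be a finitely generated virtually free group, and let $H$ be a
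finite group. Then there exist a Gaussian system, a polynomial
$B\in\Z[z,X]$, and an integer $r\ge1$, such that $S_\Ga^H(z^r)=L(B)$.
\end{proposition}

\begin{proof}
Put $W_n=H\wr S_n$ and $Z_n=|\Hom(\Ga,W_n)|/|W_n|$. By
\cite[Cor.~1]{Mu00} (see also \cite[Eq.~(5.3)]{KM}), we have
$\sum_{n\geq0}Z_nz^n=\exp\big(|H|^{-1}\sum_{n\geq1}s_\Ga^H(n)z^n/n\big)$,
so that
\begin{equation}
\label{Eq:LogDer}
S_\Ga^H(z)=\frac{|H|\sum_{n\ge0}nZ_nz^n}{\sum_{n\ge0}Z_nz^n}.
\end{equation}

For a finite group $G$, a \textit{$G$-object} will be a finite set $\Omega$
with a left $G$-action and a commuting free right $H$-action. Its degree is
$\deg\Omega=|\Omega|/|H|$, and it is \textit{connected} if it consists of
exactly one orbit under $G\times H$. We record three elementary facts.
\begin{enumerate}
\item[(a)] Up to isomorphism there are finitely many connected $G$-objects
$T$. The group $\Aut T$ acts freely on $T$, because it centralizes a
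transitive group.
\item[(b)] If $\Omega$ has $m_T$ components of type $T$, then
$|\Aut\Omega|=\prod_T|\Aut T|^{m_T}m_T!$.
\item[(c)] Since $W_n$ is the automorphism group of the right $H$-set
$\{1,\dots,n\}\times H$, a homomorphism $G\to W_n$ turns this set into a
$G$-object. Each isomorphism type $\Omega$ of degree $n$ arises from exactly
$|W_n|/|\Aut\Omega|$ homomorphisms.
\end{enumerate}

By \cite{KPS}, $\Ga$ is the fundamental group of a finite connected graph of
finite groups. We use the conventions of \cite{Se}. Each directed edge $e$
has a reverse $\bar e\ne e$, a terminus $t(e)$, a group $G_e=G_{\bar e}$,
and an embedding $\iota_e:G_e\to G_{t(e)}$. Let $r$ be the number of
vertices. Fix a vertex $v_0$, a spanning tree, and a set $\mathcal O$
containing one edge from each pair $\{e,\bar e\}$.

Consider all families consisting of homomorphisms $\rho_v:G_v\to W_n$, one
for each vertex, and elements $\tau_e\in W_n$, one for each
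$e\in\mathcal O$, such that
\[
\tau_e\,\rho_{t(e)}(\iota_e(g))\,\tau_e^{-1}
=\rho_{t(\bar e)}(\iota_{\bar e}(g)),\quad g\in G_e.
\]
The homomorphisms $\Ga\to W_n$ are the families with $\tau_e=1$ along the
spanning tree. A tuple $(\pi_v)\in W_n^r$ with $\pi_{v_0}=1$ acts on
families by $\rho_v\mapsto\pi_v\rho_v\pi_v^{-1}$ and
$\tau_e\mapsto\pi_{t(\bar e)}\tau_e\pi_{t(e)}^{-1}$. Working outwards from
$v_0$, we see that for each family exactly one such tuple makes $\tau_e=1$
along the tree. Hence there are $|W_n|^rZ_n$ families. The condition on
$\tau_e$ says that it is an isomorphism between two $G_e$-objects.
Therefore, by (c),
\begin{equation}
\label{Eq:Zn}
Z_n=\sum_{(\Omega_v)}\ \prod_v\frac1{|\Aut\Omega_v|}\
\prod_{e\in\mathcal O}
\big|\mathrm{Iso}\big(\iota_e^*\Omega_{t(e)},
\iota_{\bar e}^*\Omega_{t(\bar e)}\big)\big|,
\end{equation}
where $\Omega_v$ runs through the types of $G_v$-objects of degree $n$, and
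$\iota_e^*$ denotes restriction along $\iota_e$.

Let $I$ be the set of pairs $i=(e,U)$, where $e$ is a directed edge and $U$
is a type of connected $G_e$-object. Put $\bar\imath=(\bar e,U)$ and
$c_i=|\Aut U|$. For a $G_v$-object $\Omega$, let $X^\Omega$ be the monomial
in the variables $X_{(e,U)}$ with $t(e)=v$ in which the exponent of
$X_{(e,U)}$ is the number of components of $\iota_e^*\Omega$ of type $U$.
With $T$ running through the types of connected $G_v$-objects, set
\[
V^{(v)}:=\sum_T\frac{z^{\deg T}X^T}{|\Aut T|},\qquad
V:=\sum_vV^{(v)},\qquad
B:=|H|\,z\frac{\partial V^{(v_0)}}{\partial z}.
\]
By (a), $|\Aut T|$ divides $|T|=|H|\deg T$, so $B\in\Z[z,X]$. Next, let
$\bar\imath=(e,U)$, and let $T$ be a connected $G_{t(e)}$-object. The
coefficient of the monomial $c_i\partial_{\bar\imath}X^T$ is the number of
embeddings of $U$ into $\iota_e^*T$. By (a), $\Aut T$ permutes these
embeddings freely. This proves \eqref{Eq:Integral}, so we have a Gaussian
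system.

By (b), we have
$\exp V^{(v)}=\sum_\Omega z^{\deg\Omega}X^\Omega/|\Aut\Omega|$, the sum
being over all types of $G_v$-objects. Again by (b), for objects $\Omega_v$
of arbitrary degrees, $\E\big(\prod_vX^{\Omega_v}\big)$ equals the product
over $\mathcal O$ in \eqref{Eq:Zn}. As the graph is connected, this product
vanishes unless all the degrees agree. It follows that
$\E(e^V)=\sum_nZ_nz^{rn}$. Multiplying $e^V$ by $B$ multiplies the term
belonging to $(\Omega_v)$ by $|H|\deg\Omega_{v_0}$, whence
$\E(Be^V)=|H|\sum_nnZ_nz^{rn}$. Now compare with \eqref{Eq:LogDer}.
\end{proof}

\subsection{The case of lifts of Hecke groups}
By Kurosh's theorem, a subgroup $\bar\Delta$ of finite index in $\fH(q)$ is
a free product of $\lambda$ conjugates of $\langle x\rangle$, of $\mu$
conjugates of $\langle y\rangle$, and of a free group of rank $\nu$. For
integers $a,b\ge0$ and $h\ge1$, define
\[
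\Sigma_{a,b,h}(z):=\sum_{\bar\Delta}
a^{\lambda(\bar\Delta)}\,b^{\mu(\bar\Delta)}\,h^{\nu(\bar\Delta)}\,
z^{(\fH(q):\bar\Delta)},
\]
with the convention $0^0=1$.

The element $\zeta=x^2=y^q$ of $\Ga_m(q)$ is central of order $m$, and
$\Ga_m(q)/\langle\zeta\rangle=\fH(q)$. For $d\mid m$ and $\gamma\in H$ with
$\gamma^{m/d}=1$, form the group
\[
K_{d,\gamma}:=\big(\langle\zeta\rangle\times C_H(\gamma)\big)\big/
\big\langle(\zeta^d,\gamma^{-1})\big\rangle,
\]
and let $\kappa$ be the image of $\zeta$ in it. The centralizer $C_H(\gamma)$
embeds in $K_{d,\gamma}$ as a normal subgroup, and the quotient is cyclic
of order $d$, generated by the image of $\kappa$. Moreover, $\kappa$ is
central, and $\kappa^d=\gamma$. Let $a(d,\gamma)$ and $b(d,\gamma)$ be the
numbers of square roots and of $q$-th roots of $\kappa$ in $K_{d,\gamma}$,
and let $h(d,\gamma)=|K_{d,\gamma}|=d\,|C_H(\gamma)|$. The next result
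extends the reduction in \cite[Sec.~2]{KM}, where the coprimality
hypothesis leaves only the terms with $\gamma=1$.

\begin{proposition}
\label{Prop:Lift}
For every $m\geq1$ and every finite group $H$, we have
\begin{equation}
\label{Eq:Lift}
S_{\Ga_m(q)}^H(z)=\sum_{d\mid m}\
\sum_{\substack{\gamma\in H\\ \gamma^{m/d}=1}}
\Sigma_{a(d,\gamma),\,b(d,\gamma),\,h(d,\gamma)}(z^d).
\end{equation}
Here $a(d,\gamma)\equiv h(d,\gamma)\pmod 2$, and $b(d,\gamma)=0$ if
$q\mid d$.
\end{proposition}

\begin{proof}
Let $\Delta$ have finite index in $\Ga_m(q)$, and let
$\varphi\in\Hom(\Delta,H)$. Define $d\mid m$ by
$\Delta\cap\langle\zeta\rangle=\langle\zeta^d\rangle$, and put
$\gamma=\varphi(\zeta^d)$ and $\widetilde\Delta=\Delta\langle\zeta\rangle$.
Then $\gamma^{m/d}=1$ and $\varphi(\Delta)\le C_H(\gamma)$. The index of
$\Delta$ is $d$ times that of
$\bar\Delta=\widetilde\Delta/\langle\zeta\rangle$ in $\fH(q)$. Since
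$\kappa^d=\gamma$, the rule $\psi(\delta\zeta^j)=\varphi(\delta)\kappa^j$
defines a homomorphism $\psi:\widetilde\Delta\to K_{d,\gamma}$ with
$\psi(\zeta)=\kappa$. Conversely, given $d$, $\gamma$ and $\bar\Delta$,
every such $\psi$ comes from exactly one pair with these invariants, namely
$\Delta=\psi^{-1}(C_H(\gamma))$ and $\varphi=\psi|_\Delta$.

To count the maps $\psi$, lift generators of the free factors of
$\bar\Delta$ to conjugates $x_1,\dots,x_\lambda$ of $x$, conjugates
$y_1,\dots,y_\mu$ of $y$, and $\nu$ further elements. Together with
$\zeta$, these generate $\widetilde\Delta$, and they satisfy
\[
\zeta\text{ is central},\qquad\zeta^m=1,\qquad x_j^2=\zeta,\qquad
y_j^q=\zeta.
\]
These are defining relations, because they reduce to a presentation of
$\bar\Delta$ upon setting $\zeta=1$, and $\zeta$ has order exactly $m$ in
$\widetilde\Delta$. Hence there are
$a(d,\gamma)^\lambda b(d,\gamma)^\mu h(d,\gamma)^\nu$ maps $\psi$, which
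proves \eqref{Eq:Lift}.

The square roots of $\kappa$ are the fixed points of the involution
$g\mapsto\kappa g^{-1}$ of the set $K_{d,\gamma}$; this gives the
congruence. If $q\mid d$, then a generator of $C_d$ is not a $q$-th power,
so neither is $\kappa$.
\end{proof}

\begin{proposition}
\label{Prop:OneVar}
Consider the Gaussian system in one variable $X$ given by
\[
c=h,\qquad V=\frac1h\Big(bzY+\frac{z^qY^q}{q}\Big),
\quad\text{where }Y:=X+a.
\]
Then $\Sigma_{a,b,h}(z)=L(bzY+z^qY^q)$.
\end{proposition}

\begin{proof}
Take an action of $\fH(q)$ on $\{1,\dots,n\}$ in which $x$ has $m_1$ cycles
of length $2$ and $y$ has $m_2$ cycles of length $q$, and give it the weight
\[
\big(a^{n-2m_1}h^{m_1}\big)\cdot\big((b/h)^{n-qm_2}h^{-m_2}\big).
\]
This weight is multiplicative over orbits. If the action is transitive,
then by \cite[Prop.~4 and Eq.~(4.4)]{KM} the stabilizer of a point has
\[
(\lambda,\mu,\nu)=\big(n-2m_1,\ n-qm_2,\ m_1+(q-1)m_2-n+1\big),
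\]
so that the weight is $a^\lambda b^\mu h^{\nu-1}$. Each subgroup of index
$n$ is the stabilizer of $1$ in $(n-1)!$ transitive actions. By the
exponential formula, $\Sigma_{a,b,h}=hzZ'/Z$, where $Z$ is the exponential
generating function of all weighted actions.

The first factor of the weight, summed over the possible images of $x$,
gives $\E(Y^n)$. The second, summed over the images of $y$, gives $n!$ times
the coefficient of $t^n$ in $\exp\big((bt+t^q/q)/h\big)$. Thus $Z=\E(e^V)$,
and $hzZ'/Z=L(hz\,\partial V/\partial z)$, as claimed.
\end{proof}

\section{Moments of Gaussian systems modulo prime powers}
\label{Sec:Mom}

The purpose of this section is to prove Theorem~\ref{Thm:Mom}. We fix a
Gaussian system, and use nothing about $L$ beyond its linearity and
\eqref{Eq:SD}.

\subsection{Integrality and multiplicativity}

\begin{lemma}
\label{Lem:Mult}
{\em(i)} We have $L(\cA)\subseteq\Z[[z]]$.

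{\em(ii)} Let $N\ge1$, and let $g\in\cA$ satisfy $c_i\partial_ig\in N\cA$
for all $i\in I$. Then
\[
L(gf)\equiv L(g)L(f)\pmod N,\quad f\in\cA.
\]
\end{lemma}

\begin{proof}
The identity $X_if=D_if+c_i\partial_{\bar\imath}f+V_if$ and induction on the
degree show that every element of $\Z[X]$, and hence every element of $\cA$,
lies in $\Z+\sum_iD_i\cA+z\cA$. Iterating this and passing to the $z$-adic
limit, we can write any $f\in\cA$ as
\[
f=\ell+\sum_iD_if_i,\qquad \ell\in\Z[[z]],\quad f_i\in\cA.
\]
By \eqref{Eq:SD} we have $L(f)=\ell$, which proves (i). Furthermore,
\[
gf=\ell g+\sum_iD_i(gf_i)+\sum_i(c_i\partial_{\bar\imath}g)f_i .
\]
The last sum lies in $N\cA$, so (ii) follows on applying $L$.
\end{proof}

\subsection{The series $L(X_i^p)$ modulo $p$}
We need the following standard fact, whose proof is recalled in
Section~\ref{App:System} of the appendix.

\begin{lemma}
\label{Lem:System}
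Let $T=(T_i)_{i\in I}$ be indeterminates, and let $F_i\in\Z+z\Z[z,T]$ for
$i\in I$. Then the system $T_i=F_i(z,T)$, $i\in I$, has exactly one solution
over $\Z[[z]]$, and exactly one over $\F_p[[z]]$ for each prime $p$. The
components of the first solution are algebraic.
\end{lemma}

By an \textit{algebraic ring} we shall mean a subring of $\Z[[z]]$ generated
by $z$ and finitely many algebraic series.

\begin{proposition}
\label{Prop:Frob}
There is an algebraic ring $R$ such that $L(X_i^p)\in R+p\Z[[z]]$ for all
$i\in I$ and all primes $p$.
\end{proposition}

\begin{proof}
Write $D_i=g_i+\delta_i$, with $g_i=X_i-V_i$ and
$\delta_i=-c_i\partial_{\bar\imath}$. The expression
\[
\delta_i(g_j)=-c_i\,\partial_{\bar\imath}X_j
+c_ic_j\,\partial_{\bar\imath}\partial_{\bar\jmath}V
\]
is symmetric in $i$ and $j$. Since
$[D_i,D_j]=\delta_i(g_j)-\delta_j(g_i)$, the operators $D_i$ commute.

Fix a prime $p$, and let the $D_i$ act on $\F_p[z,X]$. Jacobson's formula
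\cite{Ja} states that, for a derivation $\delta$ and an element $g$ of a
commutative $\F_p$-algebra, one has the operator identity
$(g+\delta)^p=g^p+\delta^p+\delta^{p-1}(g)$. In our case $\delta_i^p=0$.
Put $e_i=1$ if $p\mid c_i$, and $e_i=p$ otherwise. Then $D_i^{e_i}$ is
multiplication by the polynomial
\begin{equation}
\label{Eq:G}
G_i=\begin{cases}
X_i-V_i,&p\mid c_i,\\[1mm]
X_i^p-V_i^p+\partial_{\bar\imath}^{\,p-1}(X_i-V_i),&p\nmid c_i.
\end{cases}
\end{equation}
We have $\delta_j(G_i)=[D_j,D_i^{e_i}]=0$ for all $j$. As $c_j=c_{\bar\jmath}$,
this means that $\partial_jG_i=0$ whenever $p\nmid c_j$. Hence $G_i$ is a
polynomial in $z$ and the powers $X_j^{e_j}$. In view of \eqref{Eq:G}, we
can therefore choose $F_i\in\Z+z\Z[z,T]$ such that
\[
G_i=X_i^{e_i}-F_i\big(z,(X_j^{e_j})_{j\in I}\big)\quad\text{in }\F_p[z,X].
\]
Since $G_i=D_i^{e_i}(1)$, we have $L(G_i)\equiv0\pmod p$. Moreover,
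Lemma~\ref{Lem:Mult}(ii) applies to each $X_j^{e_j}$ with $N=p$. Thus the
series $L(X_i^{e_i})$ solve the system $T_i=F_i(z,T)$ modulo $p$. If
$(\tau_{p,i})_{i\in I}$ is the solution of this system over $\Z[[z]]$, then
Lemmas~\ref{Lem:Mult} and \ref{Lem:System} give
\[
L(X_i^p)\equiv L(X_i^{e_i})^{p/e_i}\equiv\tau_{p,i}^{\,p/e_i}\pmod p.
\]

Call $p$ \textit{exceptional} if it divides $2\prod_ic_i$ or the
denominator of a coefficient of $V$. If $p$ is not exceptional, then
$\partial_{\bar\imath}^{\,p-1}(X_i-V_i)=-c_i\partial_{\bar\imath}^{\,p}V$
vanishes modulo $p$. The system then reads $T_i=V_i(z^p,T)$ modulo $p$. It
is solved by $(\xi_i^p)_{i\in I}$, where $\xi$ is the solution over
$\Z[[z]]$ of
\[
\xi_i=V_i(z,\xi),\quad i\in I.
\]
So $L(X_i^p)\equiv\xi_i^p\pmod p$ in this case, and $\xi$ does not depend
on $p$. We take for $R$ the ring generated by $z$, the $\xi_i$, and the
$\tau_{p,i}$ for the finitely many exceptional primes $p$.
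\end{proof}

\subsection{From primes to arbitrary moduli}
For a subring $R$ of $\Z[[z]]$, put
\[
R^\sharp:=\big\{P/Q:\ P,Q\in R,\ Q(0)=1\big\}.
\]
This is again a subring of $\Z[[z]]$.

\begin{theorem}
\label{Thm:Mom}
Let $R$ be as in Proposition~{\em\ref{Prop:Frob}}. Then
$L(f)\in R^\sharp+N\Z[[z]]$ for all $f\in R[X]$ and all $N\ge1$.
\end{theorem}

\begin{proof}
By the Chinese remainder theorem we may assume that $N=p^k$ with $k\geq1$.
Since $L(X_i^N)\equiv L(X_i^p)^{N/p}\pmod p$, there are $\theta_i\in R$ with
$L(X_i^N)\equiv\theta_i\pmod p$. Applying Lemma~\ref{Lem:Mult}(ii) $k$ times
with $g=X_i^N-\theta_i$, we find that
\begin{equation}
\label{Eq:Kill}
L\big((X_i^N-\theta_i)^kf\big)\equiv\big(L(X_i^N)-\theta_i\big)^kL(f)
\equiv0\pmod N,\quad f\in\cA.
\end{equation}
Let $\mathcal M$ be the finite set of monomials in $X$ whose exponents are
all less than $Nk$. The polynomials $(X_i^N-\theta_i)^k\in R[X_i]$ are
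monic. By division with remainder and \eqref{Eq:Kill}, every $L(f)$ with
$f\in R[X]$ is therefore congruent modulo $N$ to an $R$-linear combination
of the $L(M)$ with $M\in\mathcal M$. It remains to treat these moments.

Write each $M\ne1$ in $\mathcal M$ in some way as $M=X_iM'$. By
\eqref{Eq:SD},
\[
L(M)=c_iL(\partial_{\bar\imath}M')+zL(z^{-1}V_iM').
\]
Here $\partial_{\bar\imath}M'$ is an integer multiple of an element of
$\mathcal M$ of smaller degree than $M$. Also $z^{-1}V_iM'\in R[X]$, so the
last moment may be reduced as in the previous paragraph. Together with
$L(1)=1$, this gives a square system of linear congruences modulo $N$ for
the $L(M)$, with coefficients and right-hand sides in $R$. If $\mathcal M$
is ordered by degree, then the matrix of the system becomes unitriangular
at $z=0$. Its determinant is thus an element of $R$ with constant term $1$,
and multiplication by the adjugate matrix completes the proof.
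\end{proof}

\section{Weighted subgroup numbers of Hecke groups modulo powers of $2$}
\label{Sec:Hecke}

For the system of Proposition~\ref{Prop:OneVar} and the prime $2$, the
series $w$ of \eqref{Eq:w} is the only algebraic series needed, and the
denominators in Theorem~\ref{Thm:Mom} can be avoided.

\begin{theorem}
\label{Thm:Weighted}
Suppose that $a\equiv h\pmod2$.

{\em(i)} We have $\Sigma_{a,b,h}(z)\equiv b\big(h\,w(z)+w(z^2)\big)\pmod 2$.

{\em(ii)} For every $k\ge1$, the series $\Sigma_{a,b,h}(z)$ is congruent
modulo $2^k$ to an element of $\Z[z,w]$. If $b$ is even, then it is
congruent modulo $2^k$ to an element of $\Z[z]$.
\end{theorem}

\begin{proof}
We use the system of Proposition~\ref{Prop:OneVar}, and a prime denotes the
derivative with respect to $X$. Writing $J=bz+z^qY^{q-1}$ and $g=X-J$, we
have
\[
Df=gf-hf',\qquad \Sigma_{a,b,h}=L(YJ).
\]
Let $\omega=w$ if $b$ is odd, and $\omega=0$ if $b$ is even. Put
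$R=\Z[z,\omega]$ and $u=Y-\omega$, so that $R[X]=R[u]$. In both cases
$\omega-bz-z^q\omega^{q-1}\in2R$. Since $q-1$ is even, we have
$Y^{q-1}\equiv(\omega^2+u^2)^{(q-1)/2}$ modulo $2R[u]$. Hence there is
$\rho\in zR[u^2]$ such that
\begin{equation}
\label{Eq:Jg}
J\equiv\omega+u^2\rho,\qquad D(1)=g\equiv u+h+u^2\rho\pmod{2R[u]}.
\end{equation}
In particular, $g'\equiv1$. Now $D^2f=(g^2-hg')f-2hgf'+h^2f''$, and a second
derivative is always divisible by $2$. As $h^2\equiv h\pmod 2$, it follows
that
\begin{equation}
\label{Eq:D2}
D^2f\equiv u^2(1+u^2\rho^2)f .
\end{equation}
This holds modulo $2R[u]$ for $f\in R[u]$, and modulo $2\cA$ for $f\in\cA$.

(i) Since $z$ divides $\rho$, the element $1+u^2\rho^2$ is a unit of $\cA$.
Therefore \eqref{Eq:SD} and \eqref{Eq:D2} imply that
\begin{equation}
\label{Eq:u2}
L(u^2f)\equiv0\pmod2,\quad f\in\cA.
\end{equation}
From $L(g)=0$ and \eqref{Eq:Jg} we now get $L(u)\equiv h\pmod2$, and then
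\[
\Sigma_{a,b,h}\equiv L\big((u+\omega)\omega\big)\equiv h\omega+\omega^2
\pmod2 .
\]
Since $\omega\equiv bw$ and $w(z)^2\equiv w(z^2)$, this is the assertion.

(ii) Let $N=2^k$. By Lemma~\ref{Lem:Mult}(ii) and \eqref{Eq:u2}, we have
\[
L(u^{Nk}f)\equiv L(u^N)^kL(f)\equiv0\pmod N,\quad f\in\cA.
\]
Consequently, $L$ maps the $R$-module
\[
\mathcal U:=R+D\big(R[u]\big)+u^{Nk}R[u]
\]
into $R+N\Z[[z]]$. We claim that
\begin{equation}
\label{Eq:U}
R[u]=\mathcal U+2R[u].
\end{equation}
Truncating a geometric series, we find $\varepsilon\in R[u]$ with
$\varepsilon(1+u^2\rho^2)\in1+u^{Nk}R[u]$. For $f\in R[u]$, Congruence
\eqref{Eq:D2} gives
\[
u^2f-D^2(\varepsilon f)\in u^{Nk}R[u]+2R[u].
\]
So the right-hand side of \eqref{Eq:U} contains $u^2R[u]$. It also contains
$1$ and $D(1)$, and hence, by \eqref{Eq:Jg}, it contains $u$. This proves
\eqref{Eq:U}. By iteration, $R[u]=\mathcal U+2^kR[u]$, whence
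$L(YJ)\in R+2^k\Z[[z]]$.
\end{proof}

\begin{remark}
Taking $(a,b,h)=(1,1,1)$, $(1,0,1)$ and $(0,1,2)$ in Part~(i), one recovers
the solutions of the three counting problems on which \cite{KM} is based.
Part~(ii) shows that the $2$-adic valuation of the number of index $n$
subgroups of $\fH(q)$ without elements of order $q$ tends to infinity with
$n$. For $q\ge5$ this is known, with an explicit bound, from
\cite[Sec.~4.3]{KM}; for $q=3$ only evenness is proved there.
\end{remark}

The following observation will allow us to exchange $w$ for other series.

\begin{lemma}
\label{Lem:Contract}
Let $d,e\ge1$, and let $A$ be a subring of $\Z((z^{1/e}))$ containing $z$.
If $w(z^d)$ is congruent modulo $2$ to an element of $A$, then the same is
true modulo $2^k$ for every $k\geq1$.
\end{lemma}

\begin{proof}
Suppose that $f\in A$ and $f\equiv w(z^d)\pmod{2^k}$ with $k\ge1$. Since
$q-1$ is even, $f^{q-1}\equiv w(z^d)^{q-1}\pmod{2^{k+1}}$. By \eqref{Eq:w},
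the element $z^d+z^{dq}f^{q-1}$ of $A$ is then congruent to $w(z^d)$ modulo
$2^{k+1}$.
\end{proof}

\section{The main results}
\label{Sec:Main}

We first combine Proposition~\ref{Prop:VF} with Theorem~\ref{Thm:Mom}.

\begin{theorem}
\label{Thm:General}
Let $\Ga$ be a finitely generated virtually free group, and let $H$ be a
finite group. Then there are algebraic series
$\eta_1,\dots,\eta_s\in\Z[[z]]$, depending only on $\Ga$ and $H$, with the
following property. For every integer $N\ge1$ there exist
$P_N,Q_N\in\Z[z,\eta_1,\dots,\eta_s]$ such that $Q_N$ has constant term $1$
and
\[
S_\Ga^H(z)\equiv P_N/Q_N\pmod N.
\]
\end{theorem}

\begin{proof}
The two results just named provide an integer $r\geq1$ and an algebraic ring
$R$ such that, for each $N$, there are $P,Q\in R$ with
\begin{equation}
\label{Eq:zr}
Q(z)\,S_\Ga^H(z^r)\equiv P(z)\pmod N,\qquad Q(0)=1.
\end{equation}
Define the sections $\theta_{[l]}$ of a series $\theta\in\Z[[z]]$ by
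$\theta(z)=\sum_{l=0}^{r-1}z^l\theta_{[l]}(z^r)$. The sections of an
algebraic series are algebraic, because
$z^l\theta_{[l]}(z^r)=r^{-1}\sum_{\epsilon^r=1}\epsilon^{-l}\theta(\epsilon z)$.
Let $\eta_1,\dots,\eta_s$ be the sections of a finite set of generators of
$R$. Then the sections of every element of $R$ lie in
$\Z[z,\eta_1,\dots,\eta_s]$. Extracting from \eqref{Eq:zr} the terms whose
exponent is divisible by $r$, we obtain
$Q_{[0]}S_\Ga^H\equiv P_{[0]}\pmod N$, and $Q_{[0]}(0)=1$.
\end{proof}

Recall that a sequence is \textit{$p$-automatic} if its $n$-th term is the
output of a finite automaton reading the base $p$ digits of $n$.

\begin{corollary}
\label{Cor:Auto}
Let $\Ga$ and $H$ be as in Theorem~{\em\ref{Thm:General}}.

{\em(i)} For every prime power $p^k$, the sequence $s_\Ga^H(n)\bmod p^k$ is
$p$-automatic.

{\em(ii)} For every prime $p$, the reduction of $S_\Ga^H(z)$ modulo $p$ is
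algebraic over $\F_p(z)$, of degree bounded independently of $p$.
\end{corollary}

\begin{proof}
By a theorem of Denef and Lipshitz \cite{DL}, the coefficients of an
algebraic series in $\Z[[z]]$ form a $p$-automatic sequence modulo $p^k$.
This gives (i). The series $P_p/Q_p$ is a root of a non-zero polynomial over
$\Z[z]$ of degree at most $[\Q(z,\eta_1,\dots,\eta_s):\Q(z)]$. After division
by a suitable power of $p$, this polynomial is non-zero modulo $p$, which
gives (ii).
\end{proof}

\begin{remark}
Part (i) fails already for $\Ga=\Z^2$. Here $s_\Ga(n)$ is the sum of the
divisors of $n$, which is odd exactly at the squares and their doubles.
This set has density zero while the ratio of consecutive elements tends to
$1$, so no finite automaton recognizes it; cf.\ \cite{MP}.
\end{remark}

We turn to the groups $\Ga_m(q)$. Lagrange inversion, applied to
\eqref{Eq:w}, gives
\begin{equation}
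\label{Eq:Lagrange}
w(z)^j=\sum_{l\ge0}\frac{j}{(q-1)l+j}\binom{(q-1)l+j}{l}\,z^{j+2(q-1)l},
\quad j\ge1.
\end{equation}
Let $\mathcal N_q$ be the set of exponents at which $w$ has an odd
coefficient. If $\mathfrak s_2$ denotes the binary digit sum, then
\eqref{Eq:Lagrange} and Kummer's theorem show that
\[
\mathcal N_q=\big\{1+2(q-1)l:\ l\ge0,\
\mathfrak s_2((q-1)l+1)=\mathfrak s_2(l)+\mathfrak s_2((q-2)l+1)\big\}.
\]

\begin{theorem}
\label{Thm:Lifts}
Let $q$ be an odd prime, $m$ a positive integer, and $H$ any finite group.

{\em(i)} The number $s_{\Ga_m(q)}^H(n)$ has the same parity as the number of
divisors $t$ of $2m$ such that
\[
q\nmid t,\qquad n/t\in\mathcal N_q,\qquad\text{and}\qquad
\gcd\big(2m/t,|H|\big)\text{ is odd}.
\]

{\em(ii)} Let $m_0$ be the largest divisor of $m$ coprime to $2q$. For every
$k\ge1$ there are polynomials $P_d\in\Z[z,T]$, $d\mid m_0$, such that
\[
S_{\Ga_m(q)}^H(z)\equiv\sum_{d\mid m_0}P_d\big(z,w(z^d)\big)\pmod{2^k}.
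\]
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:Lift}, Theorem~\ref{Thm:Weighted} applies to every
term of \eqref{Eq:Lift}.

(i) Inverting $\zeta$ while fixing $C_H(\gamma)$ induces an isomorphism
$K_{d,\gamma}\to K_{d,\gamma^{-1}}$ which sends $\kappa$ to $\kappa^{-1}$.
An element and its inverse have equally many square roots, and equally many
$q$-th roots. Hence the terms of \eqref{Eq:Lift} belonging to $\gamma$ and
$\gamma^{-1}$ agree, and modulo $2$ we need only keep those with
$\gamma^2=1$. We may also assume that $q\nmid d$, since otherwise
$b(d,\gamma)=0$ and the term is even.

For the remaining terms we have $\kappa^{2d}=1$ and $q\nmid 2d$. So $\kappa$
is the $q$-th power of a central element, and $b(d,\gamma)$ is the number of
solutions of $g^q=1$ in $K_{d,\gamma}$. This number is odd. Moreover,
$h(d,\gamma)\equiv d\,|H|\pmod2$, since the two sides are equal if
$\gamma=1$, and both are even if $\gamma$ has order $2$. Thus
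\[
S_{\Ga_m(q)}^H(z)\equiv\sum_{d\mid m,\ q\nmid d}
n_d\,\big(d\,|H|\,w(z^d)+w(z^{2d})\big)\pmod2,
\]
where $n_d$ is the number of $\gamma\in H$ with $\gamma^2=\gamma^{m/d}=1$.

If $|H|$ is odd, then $n_d=1$, and the sum is congruent to the sum of the
$w(z^t)$ over all $t\mid2m$ with $q\nmid t$. If $|H|$ is even, then $n_d=1$
for $m/d$ odd, while $n_d$ is even for $m/d$ even. In this case we are left
with the $w(z^t)$ for which $t=2d$, $q\nmid t$, and $2m/t$ is odd. Comparing
coefficients of $z^n$ gives the assertion in both cases.

(ii) By Theorem~\ref{Thm:Weighted}(ii), a term of \eqref{Eq:Lift} with
$q\mid d$ is congruent modulo $2^k$ to a polynomial in $z$, which we absorb
into $P_1$. Any other term has $d=2^jd_0$ with $d_0\mid m_0$, and is
congruent to an element of $\Z[z,w(z^d)]$. Since
$w(z^d)\equiv w(z^{d_0})^{2^j}\pmod2$, Lemma~\ref{Lem:Contract} shows that
the term is congruent modulo $2^k$ to an element of $\Z[z,w(z^{d_0})]$.
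\end{proof}

For $\gcd(m,|H|)=1$, Part~(i) is equivalent to the main theorem of
\cite{KM}. By \eqref{Eq:Lagrange}, Part~(ii) expresses $s_{\Ga_m(q)}^H(n)$
modulo $2^k$, for large $n$, as an integral linear combination of a bounded
number of Fu\ss--Catalan numbers.

If $q$ is a Fermat prime, then $w$ can be replaced by the lacunary series
\[
\Psi_q(z):=\sum_{\sigma\ge0}z^{(q-1)^\sigma/(q-2)}.
\]
Note that $\Psi_3=\Phi$.

\begin{corollary}
\label{Cor:Fermat}
Let $q$ be a Fermat prime, and let $m$, $m_0$ and $H$ be as in
Theorem~{\em\ref{Thm:Lifts}}. Then
$\mathcal N_q=\big\{(2(q-1)^\sigma-q)/(q-2):\sigma\ge1\big\}$, and, for
every $k\ge1$,
\[
S_{\Ga_m(q)}^H(z)\equiv\sum_{d\mid m_0}\ \sum_{j=0}^{k(q-1)-1}
A_{d,j}(z)\,\Psi_q(z^d)^j\pmod{2^k},
\]
where the $A_{d,j}$ are Laurent polynomials in $z^{1/(q-2)}$ over $\Z$. In
particular, if $m$ has no prime divisors other than $2$ and $q$, then
$S_{\Ga_m(q)}^H(z)$ is a polynomial in $\Psi_q(z)$ with such coefficients
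modulo every power of $2$.
\end{corollary}

\begin{proof}
The numbers $n_\sigma=(2(q-1)^\sigma-q)/(q-2)$ satisfy $n_1=1$ and
$n_{\sigma+1}=q+(q-1)n_\sigma$. As $q-1$ is a power of $2$, the series
$\sum_{\sigma\ge1}z^{n_\sigma}$ solves \eqref{Eq:w} modulo $2$. By
uniqueness,
\[
w(z)\equiv\sum_{\sigma\ge1}z^{n_\sigma}\equiv
z^{-q/(q-2)}\big(\Psi_q(z)^2+z^{2/(q-2)}\big)\pmod2 .
\]
This identifies $\mathcal N_q$. By Lemma~\ref{Lem:Contract}, it also shows
that $w$ is congruent modulo $2^k$ to a polynomial in $\Psi_q$ over
$\Z[z^{\pm1/(q-2)}]$. We insert this into Theorem~\ref{Thm:Lifts}(ii), and
reduce degrees by means of the monic relation
$\big(\Psi_q^{q-1}-\Psi_q+z^{1/(q-2)}\big)^k\equiv0\pmod{2^k}$.
\end{proof}

For $m=1$ and $H$ trivial, we have obtained the representation conjectured
in \cite[Conjecture~38]{KKM}, although not by the algorithm of that paper.
For $(m,q)=(2,3)$, we see that (II) holds for $\mathrm{SL}_2(\Z)$ modulo
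all powers of $2$.

We conclude with two examples. Corollary~\ref{Cor:Fermat} shows that (II)
also holds for $\Ga_3(3)$. This conflicts with the introduction of
\cite{KKM}, where the failure of an algorithm is taken to show that no such
representation exists modulo $16$. We therefore give a separate check. By
\eqref{Eq:Lift}, we have
$S_{\Ga_3(3)}(z)=S_{\fH(3)}(z)+\Sigma_{1,0,3}(z^3)$. The calculation in
Section~\ref{App:Ga3}, which does not use Sections~\ref{Sec:Mom} and
\ref{Sec:Hecke}, then gives
\begin{multline}
\label{Eq:Ga3}
S_{\Ga_3(3)}(z)\equiv S_{\fH(3)}(z)+10z^9+4z^{18}+14z^{27}+12z^{36}\\
+12z^{45}+4z^{54}+12z^{63}+8z^{81}\pmod{16}.
\end{multline}
So the representation modulo $16$ follows from (II) itself.

Our second example illustrates Section~\ref{Sec:Mom} at an odd prime. For
the modular group, take $q=3$ and $a=b=h=1$ in
Proposition~\ref{Prop:OneVar}, and write $\ell_j=L(Y^j)$. For $p=3$, the
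polynomial \eqref{Eq:G} is $Y^3-1-z^9Y^6$. Hence
$\ell_3\equiv C(z^9)\pmod3$, where $C(z)=1+zC(z)^2$ is the Catalan series.
The relations $L(D1)=L(DY)=0$ read
\[
\ell_1=1+z+z^3\ell_2,\qquad \ell_2=1+(1+z)\ell_1+z^3\ell_3 .
\]
Since $S_{\fH(3)}=z\ell_1+z^3\ell_3$, we arrive at
\[
S_{\mathrm{PSL}_2(\Z)}(z)\equiv
\frac{z+z^2+z^4+z^3(1-z^3)\,C(z^9)}{1-z^3-z^4}\pmod3 .
\]
The coefficients on the right begin $1,1,1,2,2,1,0,1,0,1,1,2,1$ modulo $3$,
in agreement with the known subgroup numbers
$1$, $1$, $4$, $8$, $5$, $22$, $42$, $40$, $120$, $265$, $286$, $764$, $1729$.

\appendix
\section{Proofs of some auxiliary results}

\subsection{Proof of Lemma~\ref{Lem:System}}
\label{App:System}
The coefficient of $z^n$ in $F_i(z,\tau)$ involves only coefficients of the
series $\tau_j$ of order less than $n$. This gives existence and uniqueness
of a solution $\tau$ over either ring. Now let $\tau$ be the integral
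solution, and let $\delta$ be a derivation of the field $\Q(z,\tau)$
vanishing on $\Q(z)$. Then
\[
\delta\tau_i=\sum_j\frac{\partial F_i}{\partial T_j}(z,\tau)\,\delta\tau_j,
\quad i\in I.
\]
Each $\partial F_i/\partial T_j$ is divisible by $z$, so the determinant of
this homogeneous system has constant term $1$. Hence $\delta=0$. A finitely
generated field extension in characteristic zero without non-zero
derivations is algebraic.\qed

\subsection{Proof of Congruence~\eqref{Eq:Ga3}}
\label{App:Ga3}
Take $q=3$ and $(a,b,h)=(1,0,3)$ in Proposition~\ref{Prop:OneVar}. Put
$t=z^3$, $\ell_j=L(Y^j)$, and $\Sigma=\Sigma_{1,0,3}(z)=t\ell_3$. Then
$V=tY^3/9$, and \eqref{Eq:SD} with $f=1,Y,Y^2$ gives
\[
\ell_1=1+t\ell_2,\qquad \ell_2=\ell_1+3+\Sigma,\qquad
\ell_3=\ell_2+6\ell_1+t\ell_4 .
\]
Differentiating the definition of $\ell_1$, we get
$9\,d\ell_1/dt=\ell_4-\ell_1\ell_3$. Therefore
\[
(1-t)\ell_2=4+\Sigma,\qquad
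t^{-1}\Sigma=\ell_2+6\ell_1+9t\frac{d\ell_1}{dt}+\ell_1\Sigma .
\]
Write $\Sigma=\sum_{n\geq1}\sigma_nt^n$ and $\ell_2=\sum_{n\geq0}\pi_nt^n$.
Then $\pi_n=4+\sigma_1+\dots+\sigma_n$, $\sigma_1=10$, and
\[
\sigma_{n+1}=\sigma_n+\pi_n+(9n+6)\pi_{n-1}
+\sum_{j=1}^{n-1}\sigma_j\pi_{n-1-j},\quad n\ge1 .
\]
Modulo $16$, this recurrence produces the following values.
\[
\begin{array}{c|cccccccccccc}
n&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\sigma_n&&10&4&14&12&12&4&12&0&8&0&0\\
\pi_n&4&14&2&0&12&8&12&8&8&0&0&0
\end{array}
\]
Every product $\sigma_j\pi_i$ of entries of the table with $i+j\ge10$ is
divisible by $16$. By induction, $\sigma_n\equiv\pi_n\equiv0\pmod{16}$ for
all $n\ge10$. Replacing $t$ by $z^9$ yields \eqref{Eq:Ga3}.\qed

\end{document}
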